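\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\inprod}[2]{\left\langle #1, #2\right\rangle}

\title[A short proof of dissipation of correlations]{A short proof of the dissipation of correlations of holomorphic cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Constantinescu's theorem that correlations of holomorphic Hecke cusp forms on $\SL_2(\Z)\backslash\HH$ dissipate as the weight grows. The proof includes the diagonal case, which is the theorem of Holowinsky and Soundararajan. It quotes no subconvexity bound and no sieve theorem.

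Unequal weights need one integration by parts. For equal weights, we beat the convexity bound by applying the convexity argument to $L'$ in place of $L$, and we use shifted convolution sums only to show that a limit measure is invariant under translations.
\end{abstract}

\maketitle

\section{Introduction}

The Quantum Unique Ergodicity conjecture of Rudnick and Sarnak \cite{RS} predicts that Laplace eigenfunctions of large eigenvalue spread their mass evenly over a negatively curved surface. For Hecke--Maa{\ss} forms on the modular surface it is a theorem of Lindenstrauss \cite{Lin} and Soundararajan \cite{SoundQUE}.

There is a counterpart for holomorphic forms. Write $\Gamma=\SL_2(\Z)$, $X=\Gamma\backslash\HH$, $d\mu=y^{-2}dx\,dy$ and $\inprod{A}{B}=\int_XA\overline B\,d\mu$. Let $H_k$ be the set of holomorphic Hecke cusp forms $f$ of weight $k$ for $\Gamma$, scaled so that $\|y^{k/2}f\|=1$ and the first Fourier coefficient is positive. Let $C_b(X)$ be the space of bounded continuous functions on $X$.

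\begin{theorem}[Holowinsky--Soundararajan \cite{HS}]\label{HS}
For every $\phi\in C_b(X)$ and $f\in H_k$,
\[
\int_X\phi\,y^k|f|^2\,d\mu\to\frac3\pi\int_X\phi\,d\mu\quad\text{as}\quad k\to\infty.
\]
\end{theorem}

Constantinescu \cite{Con} extended this to pairs of forms, whose weights may differ. A function $A$ on $\HH$ has weight $k$ if $A(\gamma z)=\big(\frac{cz+d}{|cz+d|}\big)^kA(z)$ for all $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma$. The Maa{\ss} operator
\[
K_k=\frac k2+y\Big(i\frac{\partial}{\partial x}+\frac{\partial}{\partial y}\Big)
\]
raises the weight from $k$ to $k+2$. For $f\in H_{k_1}$ and $g\in H_{k_2}$ with $k_1\le k_2$, put
\[
F=y^{k_1/2}f,\qquad G=y^{k_2/2}g,\qquad
R_{k_1}^{k_2}F=\frac{K_{k_2-2}\cdots K_{k_1}F}{\|K_{k_2-2}\cdots K_{k_1}F\|},
\]
with $R_{k_1}^{k_2}F=F$ if $k_1=k_2$. Let $\delta_{f=g}$ be $1$ if $f=g$ and $0$ otherwise. Our purpose is to give a short proof of the following result. It contains Theorem \ref{HS}, which we do not assume.

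\begin{theorem}[{Constantinescu \cite[Theorem 1.2]{Con}}]\label{main}
Let $\phi\in C_b(X)$. Uniformly for $k_1\le k_2$, $f\in H_{k_1}$ and $g\in H_{k_2}$,
\[
\inprod{\phi\,R_{k_1}^{k_2}F}{G}=\delta_{f=g}\,\frac3\pi\int_X\phi\,d\mu+o(1)\quad\text{as}\quad k_2\to\infty.
\]
\end{theorem}

For equal weights, Huang \cite{Huang} and Wattanawanichkul \cite{Wat} have given other proofs, with explicit error terms. Like \cite{HS} and \cite{Con}, these rest on two substantial theorems: a sieve bound for shifted convolution sums as in \cite{Hol}, and a weak subconvexity bound as in \cite{Sound} or \cite{ST}. When $f=g$, a method of Iwaniec avoids weak subconvexity by factoring $L(s,f\times f)$, see \cite{LMR}. The obstacle to that method when $f\ne g$ is explained in \cite[\S1.3]{Huang}.

From \cite{HS} and \cite{Con} we keep the idea of distinguishing cases by the size of
\[
S(f,g):=L(1,\sym^2f)\,L(1,\sym^2g).
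\]
We have three cases, and each is simplified in a different way.

\emph{Unequal weights} (Section \ref{raising}). In \cite{Con} all the raising operators are moved onto $\phi$ by partial integration. We move only one. This saves a factor $\sqrt{k_2}$ and uses no arithmetic. It makes unnecessary the spectral theory in weight $k$, the triple product formula for unequal weights, the estimates for Whittaker functions and the Denjoy--Carleman theorem.

\emph{Equal weights, $S(f,g)$ large} (Section \ref{triple}). Here one must improve the convexity bound for a central value $L(\frac12)$ by a power of $\log k$. The functional equation shows that $L'(\frac12)$ exceeds $L(\frac12)$ by a factor $\log k$. On the other hand, Heath-Brown's convexity argument \cite{HB} loses only $(\log k)^{3/4}$ when it is applied to $L'$. The resulting saving of $(\log k)^{1/4}$ is smaller than that of \cite{Sound}, but it is enough. The proof takes less than a page, and it needs neither the slow oscillation of multiplicative functions used in \cite{Sound} nor the zero density estimates used in \cite{ST}.

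\emph{Equal weights, $S(f,g)$ small} (Sections \ref{fourier} and \ref{shifted}). As in the work of Luo--Sarnak \cite{LS} and Holowinsky \cite{Hol}, the nonzero Fourier coefficients of $F\overline G$ are controlled by shifted convolution sums. We bound these with H\"older's inequality and the Chinese remainder theorem. Any limit of $F\overline G\,d\mu$ is then invariant under real translations as well as under $\Gamma$, so it is a multiple of $\mu$. Thus we never evaluate the zeroth Fourier coefficient, for which \cite{HS} and \cite{Con} use an auxiliary Eisenstein series and a second appeal to weak subconvexity.

The results that we quote are listed in Section \ref{notation}, and the cases are assembled in Section \ref{proof}.

\begin{remark}
Theorem \ref{main} asserts no rate of convergence, and we do not pursue one; for rates see \cite{Huang,Wat}. We also do not discuss the companion result \cite[Theorem 1.4]{Con}, in which the test function is raised instead of $F$.
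\end{remark}

\section{Notation}\label{notation}

We write $e(x)=e^{2\pi ix}$, $\tau$ for the divisor function and $\Lambda$ for the von Mangoldt function. The letter $p$ denotes a prime. The estimates of Chebyshev, Mertens and Stirling are used freely. Outside Section \ref{raising}, the weight $k$ is assumed to be large.

\subsection{Multiplicative functions}
If $h$ is multiplicative and $0\le h\le\tau^B$, then for $x\ge2$ we have the elementary bound \cite[Corollary 2.15]{MV}
\begin{equation}\label{mean}
\sum_{n\le x}h(n)\ll_B x\exp\Big(\sum_{p\le x}\frac{h(p)-1}{p}\Big).
\end{equation}

\subsection{Holomorphic forms}
If $f,g\in H_k$, then $\inprod FG=\delta_{f=g}$. The Hecke eigenvalues $\lambda_f(n)$ are real and multiplicative. By Deligne's theorem \cite{Del}, $\lambda_f(p)=\alpha_f(p)+\alpha_f(p)^{-1}$ with $|\alpha_f(p)|=1$, and $|\lambda_f|\le\tau$. The Rankin--Selberg formula for the norm gives the Fourier expansion
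\begin{equation}\label{expansion}
F(z)=\Big(\frac{2\pi^2}{(k-1)L(1,\sym^2f)}\Big)^{1/2}\sum_{n\ge1}\lambda_f(n)W_n(y)e(nx),
\end{equation}
where
\[
W_n(y)=\Big(\frac{(4\pi n)^{k-1}}{\Gamma(k-1)}\Big)^{1/2}y^{k/2}e^{-2\pi ny},\qquad\int_0^\infty W_n(y)^2\,\frac{dy}{y^2}=1.
\]
The Euler product $L(s,\sym^2f)$ has local parameters $1$ and $\alpha_f(p)^{\pm2}$. With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, the function
\[
\xi(s)=\Gamma_\R(s+1)\Gamma_\R(s+k-1)\Gamma_\R(s+k)L(s,\sym^2f)
\]
is entire of order one and satisfies $\xi(s)=\xi(1-s)$. By the classical zero-free region and the theorem of Goldfeld, Hoffstein and Lieman \cite[Appendix]{HL}, see also \cite[Theorem 5.44]{IK}, its zeros $\rho$ satisfy
\begin{equation}\label{zerofree}
|1-\rho|\gg1/\log k.
\end{equation}

\subsection{The spectral expansion}
Let $\{u_j\}$ be an orthonormal basis of Hecke--Maa{\ss} cusp forms on $X$, with eigenvalues $\frac14+r_j^2$ and $r_j>0$. Let $E_r=E(\cdot,\frac12+ir)$, $r\in\R$, be the Eisenstein series. For $\phi\in C_c^\infty(X)$ and $f,g\in H_k$, Selberg's spectral theorem \cite{Iw} gives
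\begin{equation}\label{spectral}
\inprod{\phi F}{G}=\delta_{f=g}\frac3\pi\int_X\phi\,d\mu+\sum_j\inprod{\phi}{u_j}\inprod{u_jF}{G}+\frac1{4\pi}\int_\R\inprod{\phi}{E_r}\inprod{E_rF}{G}dr.
\end{equation}
The coefficients $\inprod{\phi}{u_j}$ and $\inprod{\phi}{E_r}$ decay faster than any power of the spectral parameter. The quantities $\|u_j\|_\infty$ and $\#\{i:r_i\le r_j\}$ grow at most polynomially in $r_j$.

\subsection{Triple product $L$-functions}\label{Lfacts}
Let $f,g\in H_k$, and let $u$ be either $u_j$, in which case $r=r_j$, or $E_r$. Implied constants may depend on $u$ in the first case, but they do not depend on $r$ in the second. Let $\alpha_u(p)^{\pm1}$ be the Satake parameters of $u$; for $E_r$ they are $p^{\pm ir}$. Put
\[
b(p^i)=\prod_{h\in\{f,g,u\}}\big(\alpha_h(p)^i+\alpha_h(p)^{-i}\big)\in\R,
\]
where the product has three factors even if $f=g$. Since $-\frac{L'}{L}(s,u_j\times u_j)$ converges for $\Re s>1$ and has a simple pole at $s=1$, Deligne's bound gives, in both cases,
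\begin{equation}\label{RS}
\sum_n\frac{\Lambda(n)b(n)^2}{n^\sigma}\ll\frac1{\sigma-1}\qquad(1<\sigma\le2).
\end{equation}
For $\Re s>1$ define
\[
L(s)=L(s,f\times g\times u)=\exp\Big(\sum_{n\ge2}\frac{\Lambda(n)b(n)}{n^s\log n}\Big).
\]
Then $((s-1)^2+r^2)L(s)$ is entire, with polynomial growth in vertical strips, and
\begin{equation}\label{FE}
\gamma(s)L(s)=\gamma(1-s)L(1-s),\qquad\gamma(s)=(2\pi)^{-4s}\prod_\pm\Gamma(s\pm ir)\Gamma(s+k-1\pm ir).
\end{equation}
For $u=E_r$ this is Rankin--Selberg theory, as $L(s)=\prod_\pm L(s\pm ir,f\times g)$. For $u=u_j$ see \cite{Gar,Ram}. Finally,
\[
|\inprod{uF}{G}|^2\ll\frac{|\Gamma(k-\frac12+ir)|^2}{\Gamma(k)^2}\cdot\frac{|L(\frac12)|}{S(f,g)N(u)},
\]
where $N(E_r)=|\zeta(1+2ir)|^2$ and $N(u_j)=L(1,\sym^2u_j)$. For $E_r$ this follows by unfolding. For $u_j$, of either parity, it is Watson's formula \cite[Theorem 3]{Watson}; see also \cite{Ich}. The ratio of gamma functions is at most $1/(k-1)$, and $1/\zeta(1+2ir)\ll1+|r|$. Hence
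\begin{equation}\label{watson}
|\inprod{uF}{G}|^2\ll(1+|r|)^2\frac{|L(\frac12)|}{k\,S(f,g)}.
\end{equation}

\section{Raising operators}\label{raising}

\begin{proposition}\label{unequal}
If $k_1<k_2$ and $\phi\in C_c^\infty(X)$, then
\[
\left|\inprod{\phi\,R_{k_1}^{k_2}F}{G}\right|\le\frac{\|K_0\phi\|_\infty}{\sqrt{k_2-2}}.
\]
\end{proposition}

\begin{proof}
All functions below decay exponentially in the cusp, together with their derivatives, so we may integrate by parts. The adjoint of $K_k$ is $K_k^*=\frac k2+1+y(i\partial_x-\partial_y)$, and a direct computation gives $K_k^*K_k=K_{k-2}K_{k-2}^*+k$. So every such function $A$ of weight $k$ satisfies
\begin{equation}\label{lower}
\|K_kA\|^2\ge k\|A\|^2.
\end{equation}
Take $k=k_2-2$ and $A=R_{k_1}^{k}F$, so that $\|A\|=1$ and $R_{k_1}^{k_2}F=K_kA/\|K_kA\|$. Since $g$ is holomorphic, $K_k^*G=0$. Therefore
\[
0=\inprod{K_k(\phi A)}{G}=\inprod{\phi\,K_kA}{G}+\inprod{(K_0\phi)A}{G}.
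\]
The last term has modulus at most $\|K_0\phi\|_\infty$. Divide by $\|K_kA\|$ and use \eqref{lower}.
\end{proof}

\section{Triple product integrals}\label{triple}

Let $a>0$, and let $H$ be holomorphic and of polynomial growth in the strip $|\Re s-\frac12|\le a$. Since $\log|H|$ is subharmonic, it is bounded by its Poisson integral:
\begin{equation}\label{poisson}
2\log|H(\tfrac12)|\le\int_\R\log\left|H(\tfrac12+a+it)H(\tfrac12-a+it)\right|w(t)\,dt,\qquad w(t)=\frac1{2a\cosh(\pi t/2a)}.
\end{equation}
Here $w$ is a probability density, and
\begin{equation}\label{transform}
\int_\R x^{it}w(t)\,dt=\frac1{\cosh(a\log x)}\le2\min(x,1/x)^a\qquad(x>0).
\end{equation}
Heath-Brown \cite{HB} obtained the sharp convexity bound by applying \eqref{poisson} to $L$, and \eqref{logL} below is his observation. We apply \eqref{poisson} to $L'$. The comparison of $L$ with $L'$ on the critical line is familiar from Levinson's method, and the mean square of $L'/L$ from Hal\'asz's.

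\begin{proposition}\label{subconvex}
In the notation of Section \ref{Lfacts}, we have $L(\frac12)\ll(1+|r|)^7\,k\,(\log k)^{-1/4}$.
\end{proposition}

\begin{proof}
Differentiating \eqref{FE} at $s=\frac12$ gives $L'(\frac12)=-\frac{\gamma'}{\gamma}(\frac12)L(\frac12)$. By Stirling's formula, $\frac{\gamma'}{\gamma}(\frac12)\ge2\log k-O(1)$ uniformly in $r$. So it suffices to show that
\begin{equation}\label{goal}
L'(\tfrac12)\ll(1+|r|)^7\,k\,(\log k)^{3/4}.
\end{equation}

Put $\delta=1/\log k\le\frac18$, $a=\frac12+\delta$, $Q=(1+|t|)(1+|r|)$ and $\chi(s)=\gamma(1-s)/\gamma(s)$. In the strip $|\sigma|\le2\delta$ the function $\chi$ is holomorphic, and Stirling's formula gives
\[
\chi(\sigma+it)\ll\prod_\pm\big((1+|t\pm r|)(k+|t\pm r|)\big)^{1-2\sigma}\ll k^2Q^6.
\]
By Cauchy's estimate, $\chi'(-\delta+it)\ll k^2Q^6\log k$. Now $L'(s)=\chi'(s)L(1-s)-\chi(s)L'(1-s)$, and $L$ has real coefficients. Writing $D(t)=|\frac{L'}{L}(1+\delta+it)|$, we obtain
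\[
|L'(1+\delta+it)\,L'(-\delta+it)|\ll k^2Q^6\,|L(1+\delta+it)|^2\big(D(t)\log k+D(t)^2\big).
\]
We apply \eqref{poisson} to the entire function $H(s)=((s-1)^2+r^2)^2L'(s)$. The polynomial factor is at least $\frac1{16}$ at $s=\frac12$, and it is $O(Q^4)$ on each edge of the strip. Using the concavity of the logarithm for the factor that involves $D$, we find
\begin{equation}\label{afterpoisson}
|L'(\tfrac12)|^2\ll(1+|r|)^{14}k^2\exp\Big(2\int_\R\log|L(1+\delta+it)|\,w\,dt\Big)\int_\R(D\log k+D^2)\,w\,dt.
\end{equation}

Both integrals are estimated term by term. By \eqref{transform}, \eqref{RS} and $|b|\le1+b^2$,
\begin{equation}\label{logL}
\int_\R\log|L(1+\delta+it)|\,w\,dt\ll\sum_n\frac{\Lambda(n)|b(n)|}{n^{3/2}}\ll1.
\end{equation}
By \eqref{transform} and $2|b(m)b(n)|\le b(m)^2+b(n)^2$,
\[
\int_\R D^2w\,dt\le2\sum_n\frac{\Lambda(n)b(n)^2}{n^{1+\delta}}\sum_m\frac{\Lambda(m)}{m}\min\Big(\frac mn,\frac nm\Big)^{1/2}.
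\]
The inner sum is $O(1)$ by Chebyshev's bound, so \eqref{RS} gives $\int D^2w\,dt\ll\log k$. By Cauchy--Schwarz, the last integral in \eqref{afterpoisson} is $O((\log k)^{3/2})$. This proves \eqref{goal}.
\end{proof}

\begin{proposition}\label{large}
Let $f,g\in H_k$ run through a sequence with $k\to\infty$ and $S(f,g)\ge(\log k)^{-1/5}$. Then $\inprod{\phi F}{G}=\delta_{f=g}\frac3\pi\int_X\phi\,d\mu+o(1)$ for every $\phi\in C_c^\infty(X)$.
\end{proposition}

\begin{proof}
By \eqref{watson} and Proposition \ref{subconvex}, $|\inprod{uF}{G}|^2\ll(1+|r|)^9(\log k)^{-1/20}$. So the integral over $r$ in \eqref{spectral} tends to zero, as does each term of the sum over $j$. That sum is dominated by the convergent series $\sum_j|\inprod{\phi}{u_j}|\,\|u_j\|_\infty$, so it also tends to zero.
\end{proof}

\section{Bounds for Fourier coefficients}\label{fourier}

We first bound the normalising factor in \eqref{expansion}. The argument is standard; compare \cite[Lemma 2]{HS} and \cite[Lemma 2.2]{Huang2}.

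\begin{lemma}\label{L1}
For $f\in H_k$ we have
\[
L(1,\sym^2f)\asymp\exp\Big(\sum_{p\le k}\frac{\lambda_f(p)^2-1}{p}\Big)\gg\frac1{\log k}.
\]
\end{lemma}

\begin{proof}
Let $1\le\sigma\le\sigma_1=1+1/\log k$. Every zero $\rho$ of $\xi$ has $\Re\rho\le1$, so \eqref{zerofree} gives $|\sigma_1-\rho|\ll|\sigma-\rho|$. By the Hadamard factorisation,
\[
0\le\frac{\xi'}{\xi}(\sigma)=\sum_\rho\frac{\sigma-\Re\rho}{|\sigma-\rho|^2}\ll\sum_\rho\frac{\sigma_1-\Re\rho}{|\sigma_1-\rho|^2}=\frac{\xi'}{\xi}(\sigma_1)\ll\log k,
\]
where the last step uses the Euler product and Stirling's formula. Hence $\frac{L'}{L}(\sigma,\sym^2f)\ll\log k$ on $[1,\sigma_1]$, and
\[
\log L(1,\sym^2f)=\log L(\sigma_1,\sym^2f)+O(1)=\sum_{p\le k}\frac{\lambda_f(p)^2-1}{p}+O(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{coefficient}
Let $f,g\in H_k$, let $T>0$, and let $l\ge0$ be an integer. Then
\[
\int_T^\infty\Big|\int_0^1F\overline G\,e(lx)\,dx\Big|\frac{dy}{y^2}\le\frac{2\pi^2}{(k-1)S(f,g)^{1/2}}\sum_{n\le k/T}|\lambda_f(n)\lambda_g(n+l)|+O_{l,T}(e^{-k}).
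\]
\end{lemma}

\begin{proof}
By \eqref{expansion}, the left side is at most
\[
\frac{2\pi^2}{(k-1)S(f,g)^{1/2}}\sum_{n\ge1}|\lambda_f(n)\lambda_g(n+l)|\int_T^\infty W_nW_{n+l}\frac{dy}{y^2}.
\]
Each integral is at most $1$ by Cauchy--Schwarz. For $n>k/T$ we have
\[
\int_T^\infty W_n^2\frac{dy}{y^2}\le\int_0^\infty e^{2\pi n(y-T)}W_n^2\frac{dy}{y^2}=2^{k-1}e^{-2\pi nT}\le e^{-k-nT},
\]
and the same bound holds for $W_{n+l}$. The factor in front of the sum is $O(1)$ by Lemma \ref{L1}, so these $n$ contribute $O_{l,T}(e^{-k})$.
\end{proof}

The case $l=0$ shows that no mass escapes into the cusp. This lets us enlarge the class of test functions.

\begin{lemma}\label{extend}
Let $c$ be a constant. Suppose that, along a sequence with $k_2\to\infty$,
\begin{equation}\label{limit}
\inprod{\phi\,R_{k_1}^{k_2}F}{G}\to c\int_X\phi\,d\mu
\end{equation}
for all $\phi\in C_c^\infty(X)$. Then \eqref{limit} holds for all $\phi\in C_b(X)$.
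\end{lemma}

\begin{proof}
Write $k=k_2$ and fix $T\ge2$. For $k\ge T^2$, \eqref{mean} and Lemma \ref{L1} give
\[
\sum_{n\le k/T}\lambda_g(n)^2\ll\frac kT\,L(1,\sym^2g),
\]
with an absolute constant. Lemma \ref{coefficient}, for the pair $(g,g)$ and $l=0$, now shows that
\[
\limsup_{k\to\infty}\int_T^\infty\!\!\int_0^1|G|^2\,d\mu\ll\frac1T.
\]
Given $\phi\in C_b(X)$, choose $\phi_0\in C_c^\infty(X)$ with $\|\phi_0\|_\infty\le\|\phi\|_\infty$ and with $|\phi-\phi_0|\le1/T$ on the part $y\le T$ of the standard fundamental domain. Then $\int_X|\phi-\phi_0|\,d\mu\ll_\phi1/T$, and
\[
\limsup\left|\inprod{(\phi-\phi_0)R_{k_1}^{k_2}F}{G}\right|\le\limsup\|(\phi-\phi_0)G\|\ll_\phi T^{-1/2}.
\]
Apply \eqref{limit} to $\phi_0$ and let $T\to\infty$.
\end{proof}

\section{Shifted convolution sums}\label{shifted}

The next estimate is the fixed-shift case of Holowinsky's bound \cite{Hol}, and sharper results are due to Nair and Tenenbaum \cite{NT}. We prove it directly, by a truncation of the kind introduced by Brun. H\"older's inequality is also used to remove the large primes in \cite[\S4]{Huang2}.

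\begin{lemma}\label{convolution}
Fix an integer $l\ge1$ and $\epsilon>0$. If $h_1,h_2$ are multiplicative and $0\le h_1,h_2\le\tau$, then for $x\ge2$
\[
\sum_{n\le x}h_1(n)h_2(n+l)\ll_{l,\epsilon}x(\log x)^{\epsilon}\exp\Big(\sum_{p\le x}\frac{h_1(p)+h_2(p)-2}{p}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $x$ is a large integer, and we write $\E$ for the average over $1\le n\le x$. Fix $q\in(1,2]$ so close to $1$ that $(t^q-1)/q\le t-1+\epsilon/3$ for $0\le t\le2$. Let $M=(\log\log x)^2$, and let $\mathcal P$ be the set of primes $l<p\le x^{1/(6M)}$. By Mertens' estimate,
\begin{equation}\label{omitted}
\sum_{p\le2x,\ p\notin\mathcal P}\frac1p\ll\log M.
\end{equation}
A prime $p\in\mathcal P$ cannot divide both $n$ and $n+l$, so we may define
\[
Z_p(n)=\begin{cases}h_1(p)^q-1&\text{if }p\,\|\,n,\\h_2(p)^q-1&\text{if }p\,\|\,n+l,\\0&\text{otherwise.}\end{cases}
\]
This function takes values in $[-1,3]$ and has period $p^2$. Its mean over a period is
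\[
\theta_p=\big(h_1(p)^q+h_2(p)^q-2\big)\frac{p-1}{p^2}\in\Big[-\frac2p,\frac6p\Big].
\]
Let $h$ be the multiplicative function that equals $1$ at the primes of $\mathcal P$ and equals $\tau$ at all other prime powers. Then
\[
h_1(n)h_2(n+l)\le h(n)h(n+l)\prod_{p\in\mathcal P}(1+Z_p(n))^{1/q}.
\]
By \eqref{mean} and \eqref{omitted}, any fixed power of $h$ has average $O(M^{O(1)})$ on $[1,2x]$. So H\"older's inequality gives
\begin{equation}\label{holder}
\E\,h_1(n)h_2(n+l)\ll M^{O(1)}\Big(\E\prod_{p\in\mathcal P}(1+Z_p)\Big)^{1/q}.
\end{equation}

For a product $d$ of distinct primes of $\mathcal P$, put $Z_d=\prod_{p\mid d}Z_p$ and $\theta_d=\prod_{p\mid d}\theta_p$. Then
\[
\E\prod_{p\in\mathcal P}(1+Z_p)-\prod_{p\in\mathcal P}(1+\theta_p)=\sum_d(\E Z_d-\theta_d).
\]
If $d$ has at most $M$ prime factors, then $d\le x^{1/6}$, and the Chinese remainder theorem gives $\E Z_d-\theta_d\ll3^Md^2/x$. These $d$ contribute $O(3^Mx^{-1/2})$. The remaining $d$ contribute at most
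\[
2^{-M}\Big(\E\prod_{p\in\mathcal P}(1+2|Z_p|)+\prod_{p\in\mathcal P}(1+2|\theta_p|)\Big)\ll2^{-M}(\log x)^{63},
\]
by \eqref{mean}, since the first product is at most $\tau(n)^3\tau(n+l)^3\le\tau(n)^6+\tau(n+l)^6$. Both contributions are $O((\log x)^{-2})$, whereas $\exp(\sum_{p\in\mathcal P}\theta_p)\gg(\log x)^{-2}$. It follows that
\[
\E\prod_{p\in\mathcal P}(1+Z_p)\ll\exp\Big(\sum_{p\in\mathcal P}\theta_p\Big).
\]
Finally, by the choice of $q$ and \eqref{omitted},
\[
\frac1q\sum_{p\in\mathcal P}\theta_p\le\sum_{p\le x}\frac{h_1(p)+h_2(p)-2}{p}+\frac{2\epsilon}3\log\log x+O(\log M).
\]
Insert the last two bounds into \eqref{holder} and note that $M^{O(1)}\ll(\log x)^{\epsilon/3}$.
\end{proof}

\begin{proposition}\label{small}
Let $f,g\in H_k$ run through a sequence with $k\to\infty$ and $S(f,g)\le(\log k)^{-1/5}$. Then there are a subsequence and a constant $c$ such that $\inprod{\phi F}{G}\to c\int_X\phi\,d\mu$ for every $\phi\in C_c(X)$.
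\end{proposition}

\begin{proof}
Let $\eta=1/20$. As in \cite[Lemma 3]{HS}, we compare $|\lambda|$ with $\lambda^2$, here through the inequality
\[
|\lambda|-1\le\frac{1+\eta}{2}(\lambda^2-1)+\frac{\eta^2}{2}\qquad(\lambda\in\R).
\]
Together with Lemma \ref{L1}, it gives
\[
\exp\Big(\sum_{p\le k}\frac{|\lambda_f(p)|+|\lambda_g(p)|-2}{p}\Big)\ll S(f,g)^{(1+\eta)/2}(\log k)^{\eta^2}\le S(f,g)^{1/2}(\log k)^{-1/400}.
\]
Fix $T>0$ and $l\ge1$. By Lemma \ref{coefficient}, and Lemma \ref{convolution} with $x=k/T$ and $\epsilon=1/800$,
\begin{equation}\label{vanish}
\int_T^\infty\Big|\int_0^1F\overline G\,e(lx)\,dx\Big|\frac{dy}{y^2}\to0.
\end{equation}
Exchanging $f$ and $g$ shows that \eqref{vanish} also holds for $l\le-1$.

The complex measures $F\overline G\,d\mu$ on $\HH$ are $\Gamma$-invariant, with total variation at most $1$ on each fundamental domain. So a subsequence converges, against $C_c(\HH)$, to a $\Gamma$-invariant complex Radon measure $\nu$. Regard $\nu$ as a measure on the cylinder $(\R/\Z)\times(0,\infty)$. By \eqref{vanish}, it annihilates $\psi(y)e(lx)$ for all $\psi\in C_c(0,\infty)$ and all $l\ne0$. By Fej\'er's theorem, the integral against $\nu$ of a continuous function of compact support therefore depends only on its average over $x$.

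Thus $\nu$ is invariant under $z\mapsto z+t$ for every real $t$. It is also invariant under $z\mapsto-1/z$, and these maps generate $\mathrm{PSL}_2(\R)$. By the uniqueness of the invariant measure on $\HH$, we have $\nu=c\mu$ for some constant $c$. The claim follows by unfolding, since every $\phi\in C_c(X)$ is the sum of the $\Gamma$-translates of a function in $C_c(\HH)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

It suffices to show that every sequence of pairs $(f,g)$ with $k_2\to\infty$ has a subsequence along which the conclusion holds. So we may assume that $\delta_{f=g}$ is constant and that the whole sequence falls under one of the following cases.

\emph{Case (i)}: $k_1<k_2$. By Proposition \ref{unequal} and Lemma \ref{extend}, \eqref{limit} holds for all $\phi\in C_b(X)$ with $c=0$, as required.

\emph{Case (ii)}: $k_1=k_2=k$ and $S(f,g)\ge(\log k)^{-1/5}$. By Proposition \ref{large} and Lemma \ref{extend}, \eqref{limit} holds for all $\phi\in C_b(X)$ with $c=\frac3\pi\delta_{f=g}$.

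\emph{Case (iii)}: $k_1=k_2=k$ and $S(f,g)<(\log k)^{-1/5}$. By Proposition \ref{small} and Lemma \ref{extend}, \eqref{limit} holds along a subsequence for all $\phi\in C_b(X)$, with some constant $c$. Taking $\phi=1$ gives $\delta_{f=g}=c\,\mu(X)$, so again $c=\frac3\pi\delta_{f=g}$.\qed

\end{document}
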